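# Exact Spectral Universality of a Fluctuating Quantum Horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy levels of a black hole are expected to be correlated like the eigenvalues of a random matrix. Chu found numerical evidence for this in the fuzzy-sphere matrix model of the horizon, where zero-point motion of the geometry generates a strongly correlated Gaussian ensemble of one-parton Hamiltonians. We prove a stronger statement at large $N$. With probability tending to one, a single smooth change of the energy variable, within $(\log N)^C/N$ of the identity, maps the complete spectrum exactly onto a GOE, GUE or GSE spectrum. Universality of every spacing, Tracy–Widom edges and the conjectured $N^{-1/2}$ self-averaging of the adjacent-gap ratio follow. The change of variable cannot be omitted: the relative entropy of the spectrum with respect to the Dyson ensemble diverges, lying between $c\log N$ and $C\log^2N$.

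We also prove that the geometric modes which break time reversal produce the Pandey–Mehta crossover with no adjustable parameter. This holds for the GOE-to-GUE transition at even $N$ and for the GSE-to-GUE transition at odd $N$. It extends crossover universality from matrices with independent entries to a perturbation with strongly correlated entries.

## 1 Introduction

A microscopic theory of a black hole has to do more than count states. Black holes scramble information rapidly [1], and their levels are expected to repel as in random-matrix theory [2]. Most evidence for the second property comes from holography or from models with quenched disorder. It is seldom possible to derive it from a given set of horizon degrees of freedom.

The horizon matrix model [3] allows such a derivation to be attempted. Its horizon is a fuzzy sphere of rank $N$ carrying two degenerate bands of fermionic partons. Chu [4] showed that vacuum fluctuations of the sphere turn each band into a rotation-invariant Gaussian ensemble, with a variance that depends strongly on the tensor rank. His simulations, mostly at $N\le60$, gave Dyson statistics in all three symmetry classes, a self-averaging adjacent-gap ratio, and the Pandey–Mehta crossover [6] from GOE to GUE.

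These findings are not direct instances of known theorems. Planar perturbation theory gives a semicircle law for Gaussian fields on the fuzzy sphere [7], but says nothing about spacings. Universality theorems for correlated matrices [8] require a flatness condition that the horizon ensemble violates. Dyson Brownian motion determines the local statistics of a matrix with an invariant Gaussian component, once the remainder is controlled [9]. For Wigner matrices it also matches all bulk gaps approximately with Gaussian ones [10]. Combined with Lemma 1 below, that theory offers a route to ordinary bulk universality. Our aims are the joint law of all levels and the crossover.

Two recent papers come closest to these aims. Chen and Li [11] prove that a real matrix with added GOE noise has a spectrum close to the GOE in total variation, provided no polynomial of logarithmic degree distinguishes the two ensembles. For the horizon both this hypothesis and the conclusion fail. Eisley and Zhang [12] prove Pandey–Mehta universality for matrices with independent entries, when the entry variances of the perturbation match those of the GUE. In the horizon model the mismatch of covariances is the main difficulty.

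We establish three results.

1. The spectrum has relative entropy $O(\log^2N)$ with respect to the Dyson ensemble, although the matrix has relative entropy of order $N^2$.
2. In all three classes, a smooth random unfolding turns the complete spectrum exactly into a Dyson spectrum.
3. The structured time-reversal-odd modes give the Pandey–Mehta spacings at every bulk level, starting from either the GOE or the GSE.

Section 2 fixes the ensemble and states its global properties. Section 3 proves the first two results and Section 4 the third. Section 5 discusses their meaning and limits. The appendices contain the resolvent estimates, the unfolding flow and the eigenvector estimates.

## 2 Ensemble of Horizon Hamiltonians

Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\cdot\|_{L^2}$ for the root mean square over the ensemble.

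### 2.1 Rank-dependent covariance and symmetry sectors

A parton band is an irreducible $SU(2)$ representation of dimension $d=N\pm1$. Its operators split into multiplets of rank $K=0,\dots,d-1$, each occurring once. Let $M_\alpha$, $\alpha=(K,A)$, be an orthonormal Hermitian basis adapted to this splitting. Up to a constant and a scale, the Hamiltonian of [4] is

$$
\mathcal H=\sum_{K\ge1,\,A}w_K\,\xi_{KA}M_{KA},\qquad
w_K^2=\sum_{L=K\pm1}\frac{|\mathcal R_{LK}|^2}{\sqrt{\Lambda^{\rm eff}_{LK}}},
\tag{2.1}
$$

with independent standard Gaussians $\xi_{KA}$. Our only assumption on the curvatures is

$$
cK^2\le\Lambda^{\rm eff}_{LK}\le C(K^2+N),\qquad K\ge1 .
\tag{2.2}
$$

This is the behaviour found in [5] and used in [4]: a classical term growing as $K^2$, plus a stabilizing one-loop term that is $O(N)$.

The closed forms of the recoupling coefficients in [4] are all bounded. For the upper and lower bands they give

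$$
|\mathcal R^{(+)}_{K-1,K}|^2=\frac{K(N+K)(N+K+1)}{(2K+1)N^2},\qquad
|\mathcal R^{(-)}_{K+1,K}|^2=\frac{(K+1)(N+K)(N+K+1)}{(2K+1)N^2}.
$$

The first branch is absent at $K=1$, where $|\mathcal R^{(+)}_{2,1}|^2\to2/3$. Every rank thus has a coefficient bounded below, and

$$
c\,(K^2+N)^{-1/2}\le w_K^2\le C/K .
\tag{2.3}
$$

Time reversal $\Theta$ acts on rank $K$ by $(-1)^K$, and $\Theta^2=(-1)^N$ [4]. There are three sectors.

| Ranks kept | $N$ | Dyson index $\beta$ | Distinct levels $n$ |
|---|---|---|---|
| all | any | 2 | $d$ |
| even | even | 1 | $d$ |
| even | odd | 4 | $d/2$ |

Fix a sector. Including $K=0$, it has $D=n+\beta n(n-1)/2$ basis elements. Put $\bar w^2=d/D$. We rescale the weights and add an independent $K=0$ term, so that

$$
H=\sum_\alpha w_\alpha\xi_\alpha M_\alpha,\qquad w_0=\bar w,\qquad\sum_\alpha w_\alpha^2=d .
\tag{2.4}
$$

The rescaling factor is of order one. The added term shifts all levels by a common amount of order $1/N$ and changes no spacing.

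Setting every $w_\alpha=\bar w$ gives the invariant Gaussian ensemble $W$ of the sector. Its ordered distinct levels $\lambda$ have the law $\mu\propto e^{-\Phi}d\lambda$, where

$$
\Phi(\lambda)=\frac b2\sum_i\lambda_i^2-\beta\sum_{i<j}\log(\lambda_j-\lambda_i),\qquad b=\frac Dn=\frac{\beta n}2+1-\frac\beta2 .
\tag{2.5}
$$

We denote the distinct levels of $H$ by $E_1<\dots<E_n$ and their law by $\nu$.

Two consequences of (2.3) drive the proofs. First,

$$
c\log N\le\mathcal Q:=\sum_\alpha w_\alpha^4\le C\log N .
\tag{2.6}
$$

Second, $w_\alpha^2\ge2\theta\bar w^2$ for some fixed $\theta\in(0,\frac12)$. Hence, in law,

$$
H=\sqrt{1-\theta}\,X+\sqrt\theta\,W ,
\tag{2.7}
$$

where $X$ is an independent ensemble of the form (2.4) whose squared weights are at least $\theta\bar w^2$.

The covariance is nevertheless far from flat. For a spin coherent-state projector $P$, the numbers $(\operatorname{Tr}PM_\alpha)^2$ form a probability distribution in which $K(K+1)$ has mean $d-1$. At least half of it lies at $K\le\sqrt{2d}$. So $\mathbb E(\operatorname{Tr}P\mathcal H)^2\ge cN^{-1/2}$, whereas flatness requires $O(1/N)$.

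### 2.2 Semicircle law from rotational invariance

Call an ensemble (2.4) *admissible* if its weights depend only on the rank and $w_K^2\le C/K$ for $K\ge1$. This includes $H$, $X$ and $W$. Let $\varrho$ be the semicircle law on $[-2,2]$ and $\bar E_i$ its quantiles.

**Lemma 1.** *Every admissible ensemble has the following properties.*

*(a) For $f\in C^6$ supported in $[-4,4]$,*

$$
\Big\|\operatorname{Tr}f(H)-d\int f\,d\varrho\Big\|_{L^2}\le C\log N\,\|f\|_{C^6}.
$$

*(b) With probability at least $1-e^{-N^c}$, one has $\|H\|\le2+N^{-1/10}$ and $\max_i|E_i-\bar E_i|\le CN^{-1/12}$.*

The proof is in Appendix A. This is coarse information, far above the scale of a level spacing.

## 3 Random-Matrix Universality of the Complete Spectrum

### 3.1 Relative entropy of the spectrum

Let $S(\nu\|\mu)=\int\log(d\nu/d\mu)\,d\nu$ and $h(u)=u-1-\log u$. The relative entropy of the matrix $H$ with respect to $W$ is $\frac12\sum_\alpha h(w_\alpha^2/\bar w^2)$, which is of order $N^2$. Very little of it is carried by the levels.

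**Theorem 1.** *In each sector, $c\log N\le S(\nu\|\mu)\le C\log^2N$.*

To prove the upper bound, consider the admissible ensembles $H_t=\sqrt{1-t}\,X+\sqrt t\,W$ for $0\le t\le\theta$. Let $\nu_t$ be their level laws and $S(t)=S(\nu_t\|\mu)$. We show that a short increase of $t$ halves $S(t)$, up to an additive error.

**Smoothing.** For $s<t$ we have $H_t=\sqrt{1-\tau}\,H_s+\sqrt\tau\,W'$ in law, with $\tau=(t-s)/(1-s)$ and $W'$ an independent copy of $W$. Since $W'$ is invariant, $H_s$ may be taken diagonal. Starting from levels $E$ or $\lambda$ gives two Gaussian matrices with equal covariance. Their relative entropy is $b(1-\tau)|E-\lambda|^2/2\tau$. Relative entropy is jointly convex and decreases on passing to eigenvalues. Thus, for any coupling of $E\sim\nu_s$ and $\lambda\sim\mu$,

$$
S(t)\le\frac{CN}{t-s}\,\mathbb E|E-\lambda|^2 .
\tag{3.1}
$$

This inequality also appears in [11, 13]. Taking $s=0$ gives $S(t)\le CN^2$ for $t\ge\theta/4$.

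**Transport.** The inequality of Bobkov and Ledoux [14] states that, for $\mu\propto e^{-\Phi}$ with $\Phi$ convex, some coupling of $\lambda\sim\mu$ and $E\sim\nu_s$ satisfies

$$
\mathbb E\,\mathcal B\le S(s),\qquad \mathcal B:=\Phi(E)-\Phi(\lambda)-\nabla\Phi(\lambda)\cdot(E-\lambda).
\tag{3.2}
$$

To apply it to (2.5), continue $-\log u$ by its tangent line below $u=\delta$ and let $\delta\to0$. The resulting couplings are tight, and the costs are nonnegative and converge locally uniformly on the ordered configurations. So (3.2) passes to the limit. Explicitly, with $v=E-\lambda$,

$$
\mathcal B=\frac b2|v|^2+\beta\sum_{i<j}h\Big(\frac{E_j-E_i}{\lambda_j-\lambda_i}\Big).
\tag{3.3}
$$

**Interpolation.** The second term of (3.3) controls rapid variations of $v$, and Lemma 1 controls slow ones. Take $N^{-1/100}\le\epsilon\le\frac12$ with $4/\epsilon$ an integer. Choose a smooth partition of unity $\chi_p$ on $[-2-\epsilon/4,\,2+\epsilon/4]$, made of translates of one rescaled profile centred at $-2+p\epsilon$, $0\le p\le4/\epsilon$. Each $\chi_p$ equals one within $\epsilon/4$ of its centre and vanishes beyond distance $\epsilon$.

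Suppose both spectra obey Lemma 1(b). Then $n_p=\sum_i\chi_p(\lambda_i)\ge cN\epsilon^{3/2}$, and identically

$$
|v|^2=\sum_p\frac1{n_p}\Big[\Big(\sum_i\chi_p(\lambda_i)v_i\Big)^2+\sum_{i<j}\chi_p(\lambda_i)\chi_p(\lambda_j)(v_i-v_j)^2\Big].
\tag{3.4}
$$

In the pair sum, $\lambda_j-\lambda_i\le2\epsilon$ and $E_j-E_i\le3\epsilon$. Since $h(u)\ge(u-1)^2/(2\max(1,u))$, each $(v_i-v_j)^2$ is at most $12\epsilon^2$ times the corresponding $h$ in (3.3). The pair terms therefore total at most $C\epsilon^{1/2}\mathcal B/N$.

For the other terms choose $f_p$ supported in $[-4,4]$, with $f_p'=\chi_p$ on $[-3,3]$ and $\|f_p\|_{C^6}\le C\epsilon^{-5}$. Taylor's formula gives

$$
\sum_i\chi_p(\lambda_i)v_i=\sum_i\big(f_p(E_i)-f_p(\lambda_i)\big)+O(\epsilon^{-1}|v|^2).
$$

By Lemma 1(a), the first term on the right has mean square at most $C\epsilon^{-10}\log^2N$. The remainders contribute at most $C\epsilon^{-9/2}|v|^4/N$ to (3.4). This is at most $|v|^2/2$, because $|v|^2\le CN^{5/6}$. The event on which Lemma 1(b) fails is negligible, since $\mathbb E|v|^4\le CN^2$. Hence

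$$
N\,\mathbb E|v|^2\le C\epsilon^{1/2}S(s)+C\epsilon^{-25/2}\log^2N .
\tag{3.5}
$$

**Iteration.** Insert (3.5) in (3.1) and take $\epsilon$ to be a small multiple of $(t-s)^2$. This gives

$$
S(t)\le\tfrac12S(s)+C(t-s)^{-26}\log^2N\qquad\text{for }t-s\ge N^{-1/250}.
\tag{3.6}
$$

Given $t\in[\theta/2,\theta]$, put $t_j=\frac t2(1+2^{-j/600})$ for $0\le j\le J=\lceil2\log_2N\rceil$. All steps exceed $cN^{-1/300}$, so (3.6) applies to each. Therefore

$$
S(t)\le2^{-J}CN^2+C\log^2N\sum_{j\ge0}2^{-j+26j/600}\le C\log^2N .
\tag{3.7}
$$

**Lower bound.** The variable $\operatorname{Tr}H^2-d=\sum_\alpha w_\alpha^2(\xi_\alpha^2-1)$ has variance $2\mathcal Q$ and kurtosis at most 15. By the Paley–Zygmund inequality, the event $\mathcal A=\{|\operatorname{Tr}H^2-d|\ge\sqrt{\mathcal Q}\}$ has $\nu(\mathcal A)\ge1/60$. The chi-squared tail bound gives $\mu(\mathcal A)\le2e^{-c\mathcal Q}$. Hence $S(\nu\|\mu)\ge\nu(\mathcal A)\log(1/\mu(\mathcal A))-\log2\ge c\log N$. ∎

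Since the weights are bounded and $\mathcal Q\to\infty$, the variable $(\operatorname{Tr}H^2-d)/\sqrt{2\mathcal Q}$ is asymptotically standard normal under $\nu$. Under $\mu$ it tends to zero. The total variation distance between $\nu$ and $\mu$ therefore tends to one.

### 3.2 Exact unfolding

We now show that the whole difference between the two spectra is a smooth distortion of the energy axis.

**Theorem 2.** *There are constants $a,C>0$ with the following property. In each sector, and for each integer $m$ with $\log^3N\le m\le N^a$, one can couple $E\sim\nu$, $\lambda\sim\mu$ and a random smooth increasing map $\Psi$ so that, with probability at least $1-C\log^2N/m$,*

$$
\Psi(E_i)=\lambda_i\quad\text{for all }i=1,\dots,n,\qquad \|\Psi-\mathrm{id}\|_{C^1[E_1,E_n]}\le\frac{m^C}N .
\tag{3.8}
$$

The auxiliary $K=0$ shift can be absorbed in $\Psi$, so the theorem also holds for the traceless Hamiltonian of [4].

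The first step is to show that $\nu$ differs from $\mu$ essentially only through its first $m$ power sums. Regard $f=d\nu_{\theta/2}/d\mu$ as a conjugation-invariant function of the matrix $W$. Then $d\nu/d\mu=\mathcal P_\tau f$ with $\tau=\theta/(2-\theta)$, where

$$
\mathcal P_\tau f(Y)=\mathbb Ef\big(\sqrt{1-\tau}\,Y+\sqrt\tau\,W'\big).
$$

This operator multiplies the Hermite component of degree $j$ by $(1-\tau)^{j/2}$. Truncating in the degree is the usual device of the low-degree method (see [11]). The entropy bound (3.7) is what makes it effective here.

Let $f_1=f\,\mathbf 1\{\log f\le\tau m/2\}$. Since $\int f\log_+f\,d\mu\le S(\theta/2)+1$,

$$
\|f-f_1\|_{L^1(\mu)}\le C\log^2N/m,\qquad\|f_1\|_{L^2(\mu)}\le e^{\tau m/4}.
$$

The part of $\mathcal P_\tau f_1$ of degree above $m$ thus has $L^2(\mu)$ norm at most $e^{-\tau m/4}$. The remaining part is a conjugation-invariant polynomial of degree at most $m$. It is therefore a polynomial in the power sums $\sum_i\lambda_i^k$, $k\le m$. Taking its positive part and normalizing, we obtain a probability law $\tilde\nu$ such that

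$$
d_{\rm TV}(\nu,\tilde\nu)\le\frac{C\log^2N}m,\qquad
\frac{d\tilde\nu}{d\mu}\ \text{is a function of}\ \Big(\sum_i\lambda_i^k\Big)_{k\le m}.
\tag{3.9}
$$

The second step resets these $m$ quantities. Appendix B constructs a flow that moves all levels by a common smooth velocity field and replaces the power sums by fresh Gaussian values. It yields a map $\Psi$ obeying the bound in (3.8) with the required probability. The law of $(\Psi(E_i))_i$ is within $C\log^2N/m$ of $\mu$ in total variation, so a maximal coupling completes the proof. ∎

Smooth changes of variable were used to prove universality for invariant matrix models in [15]. There the eigenvalue density is known explicitly or as an expansion, whereas here only (3.9) is available.

### 3.3 Spacings, edges and self-averaging

Take $m=\lceil\log^3N\rceil$. With probability tending to one, (3.8) gives

$$
\max_i|E_i-\lambda_i|+\max_{i<j}\Big|\frac{E_j-E_i}{\lambda_j-\lambda_i}-1\Big|\le\frac{\log^CN}N .
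\tag{3.10}
$$

All spacings agree simultaneously to this relative precision. The spacing distribution $P(s)$, the joint law of spacings at prescribed levels, and the smallest and largest gaps therefore have the same limits as for $W$. The error is also much smaller than the edge scale $N^{-2/3}$, so the extreme levels obey the Tracy–Widom law of index $\beta$.

Let $\delta_i$ be the consecutive spacings. The adjacent-gap statistic $\bar r$ is the average of the $n-2$ ratios $r_i=e^{-|\log\delta_{i+1}-\log\delta_i|}$. By (3.10), $|\bar r(E)-\bar r(\lambda)|\le\log^CN/N$.

For the invariant ensemble we use the Brascamp–Lieb inequality [16], $\operatorname{Var}_\mu F\le\mathbb E_\mu[\nabla F\cdot(\Phi'')^{-1}\nabla F]$. We have $v\cdot\Phi''v\ge\beta\sum_i(v_{i+1}-v_i)^2/\delta_i^2$ and $|\delta_i\,\partial\bar r/\partial\delta_i|\le2/(n-2)$. Therefore

$$
\operatorname{Var}_\mu\bar r\le\frac{4(n-1)}{\beta(n-2)^2}.
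$$

It follows that

$$
\bar r(E)=\mathbb E_\mu\bar r+O_p(N^{-1/2}),\qquad
\sqrt N\,\big(\bar r(E)-\bar r(\lambda)\big)\to0\ \text{ in probability}.
\tag{3.11}
$$

The first statement is the self-averaging law conjectured in [4]. The second shows that the fluctuations on the scale $N^{-1/2}$ also have the same asymptotic distribution as in the Dyson ensemble.

## 4 Pandey–Mehta Crossover from a Structured Covariance

### 4.1 The crossover ensembles

In this section $H$ is the normalized even-rank Hamiltonian, with $\beta=1$ or $4$, and levels are listed with multiplicity. Following [4], we add the odd ranks with a coupling $\eta$:

$$
H+V,\qquad V=\sum_{\alpha\ \rm odd}v_\alpha\xi_\alpha M_\alpha,\qquad v_\alpha=\eta w_\alpha,\qquad x^2:=\sum_{\alpha\ \rm odd}v_\alpha^2 .
\tag{4.1}
$$

If $\rho^2$ is the ratio of odd to even variance in the band, then $x=\eta\rho\sqrt N\,(1+O(1/N))$. This is the crossover coordinate of [4], evaluated band by band.

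Let $V'$ be the odd ensemble with equal weights $\bar v$ and the same total variance $x^2$. Then $W+V'$ is the Pandey–Mehta ensemble [6]. It interpolates from GOE to GUE for even $N$, and from GSE to GUE for odd $N$.

**Theorem 3.** *Fix $x_0,\kappa>0$ and an integer $J\ge0$. For $0\le x\le x_0$, $\kappa d\le i\le(1-\kappa)d$ and every $f$ of finite $C^2$ norm,*

$$
\big|\mathbb E_{H+V}f(N\delta_i,\dots,N\delta_{i+J})-\mathbb E_{W+V'}f(N\delta_i,\dots,N\delta_{i+J})\big|\le N^{-c}\|f\|_{C^2}.
\tag{4.2}
$$

This cannot be deduced by isolating an invariant Gaussian component of $V$. The rest of $V$ carries a finite fraction of $x^2$, and the limiting statistics depend on $x$. We must show that the structured part acts as an invariant perturbation of the same strength would.

### 4.2 The covariance in the energy basis

The covariance mismatch $c_\alpha=v_\alpha^2-\bar v^2$ obeys, by (2.3),

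$$
\sum_\alpha c_\alpha=0,\qquad\sum_\alpha c_\alpha^2\le CN^{-2}\log N .
\tag{4.3}
$$

Let $\psi_j$ be orthonormal eigenvectors of $H$, chosen uniformly at random within each eigenspace. In this basis the mismatch is

$$
T_{jkpq}=\sum_{\alpha\ \rm odd}c_\alpha\langle\psi_j|M_\alpha|\psi_k\rangle\langle\psi_p|M_\alpha|\psi_q\rangle .
\tag{4.4}
$$

The entries of $V'$ have variance of order $N^{-2}$. We claim that $T$ is smaller by a power of $N$. Fix $\varepsilon=10^{-3}$, and put $\Delta_j=(d/\min(j,d+1-j))^{1/3}$, so that $\sum_j\Delta_j^2\le CN$.

**Lemma 2.** *There is an event $\Omega$ of probability at least $1-N^{-c}$ on which $|E_j-\bar E_j|\le N^{-1+\varepsilon}\Delta_j$ for all $j$, and such that*

$$
\|T_{jkpq}\mathbf 1_\Omega\|_{L^2}\le N^{-2-1/22}\Delta_j\Delta_k\Delta_p\Delta_q .
\tag{4.5}
$$

The proof is in Appendix C.

### 4.3 Comparison of the spacings

We now prove Theorem 3, working in the basis $\psi_j$. Apply Theorem 2 with $m$ a small power of $N$, and set

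$$
A=\operatorname{diag}(E_j-E_i),\qquad A'=\operatorname{diag}(\lambda_j-\lambda_i),\qquad\ell=N^{2\varepsilon},\qquad\mathsf D=\sqrt{A^2+\ell^2/N^2}.
$$

With probability at least $1-N^{-c}$ we have $|A'_j-A_j|\le N^{-1+\varepsilon}|A_j|$ for all $j$. On $\Omega$, $\mathsf D_j$ is comparable to $(|j-i|+\ell)/N$.

Define $\tilde T_{jkpq}=T_{jkpq}/\sqrt{\mathsf D_j\mathsf D_k\mathsf D_p\mathsf D_q}$ and

$$
\mathcal T=\Big(\sum_{jkpq}|\tilde T_{jkpq}|^2\Big)^{1/2}+\Big(\sum_{jq}\Big(\sum_k|\tilde T_{jkkq}|\Big)^2\Big)^{1/2}+\sum_{jk}|\tilde T_{jkkj}| .
$$

Since $\sum_j\Delta_j^2/(|j-i|+\ell)\le C\log N$, Lemma 2 and Minkowski's inequality give $\|\mathcal T\mathbf 1_\Omega\|_{L^2}\le CN^{-1/22}\log^2N$. Hence $\mathcal T\le N^{-1/30}$ with probability at least $1-N^{-c}$. We condition on a realization of $H$ and $\lambda$ with all these properties. The matrices $V$ and $V'$ are independent of it.

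We interpolate along two paths, with $0\le t\le1$:

$$
\text{(I)}\quad A+\sqrt t\,V+\sqrt{1-t}\,V',\qquad\qquad\text{(II)}\quad(1-t)A+tA'+V' .
$$

The law of $V'$ is invariant under all unitaries commuting with $\Theta$. So, on averaging over $\lambda$, the endpoint $A'+V'$ has the spacings of $W+V'$. On path (II) we define $\mathsf D$ from the current diagonal part, which changes it only by a factor $1+o(1)$.

**Resolvent bounds.** Write a point on either path as $A+Y$, with $Y$ the odd Gaussian part, and put $\tilde Y=\mathsf D^{-1/2}Y\mathsf D^{-1/2}$. The invariant covariance contributes at most $CN^{-2}(\operatorname{Tr}\mathsf D^{-1})\mathsf D^{-1}$ to $\mathbb E\tilde Y^2$. On path (I) the mismatch adds the matrix $t\sum_k\tilde T_{jkkq}$. Thus

$$
\|\mathbb E\tilde Y^2\|\le C\ell^{-1}\log N+\mathcal T\le N^{-\varepsilon},\qquad\mathbb E\|\tilde Y\|_2^2\le C\log^2N .
$$

Every centred Hermitian Gaussian matrix $Y$ of size $d$ obeys [17]

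$$
\mathbb P(\|Y\|\ge u)\le2d\exp\big(-u^2/(2\|\mathbb EY^2\|)\big).
\tag{4.6}
$$

Using this and Gaussian concentration of $\|\tilde Y\|_2$, we have, with probability at least $1-e^{-N^c}$,

$$
\|\tilde Y\|\le\tfrac12,\qquad\|\tilde Y\|_2\le N^\varepsilon .
\tag{4.7}
$$

All derivatives below are bounded deterministically by powers of $N$, so the exceptional event can be ignored.

The first bound says $-\mathsf D/2\le Y\le\mathsf D/2$. Both $A\pm\mathsf D/2$ are increasing functions of $A$. By the min–max principle, the levels $\mathcal E_j$ of $A+Y$ satisfy

$$
|\mathcal E_j-A_j|\le\mathsf D_j/2 .
\tag{4.8}
$$

Let $G(z)=(A+Y-z)^{-1}$ and $\tilde G=\mathsf D^{1/2}G\mathsf D^{1/2}$. At $z_0=\mathrm i\ell/N$, the inverse of $\tilde G$ is a unitary matrix plus $\tilde Y$, so $\|\tilde G(z_0)\|\le2$. The identity $G^\dagger G=\operatorname{Im}G/\operatorname{Im}z$ then gives $\|G(z_0)\mathsf D^{1/2}\|^2=\|\mathsf D^{1/2}G(z_0)\|^2\le2N/\ell$.

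Now take $z=u+\mathrm i\omega$ with $|u|\le\ell/N$ and $\omega=N^{-1-4\varepsilon}$. The expansion

$$
G(z)=G(z_0)+(z-z_0)G(z_0)^2+(z-z_0)^2G(z_0)G(z)G(z_0)
$$

shows that $\|\tilde G(z)\|\le C\ell/(N\omega)=CN^{6\varepsilon}$. The same bound holds for the diagonal matrix $\tilde G^0$ obtained by setting $Y=0$. Consequently

$$
\tilde G=\tilde G^0+Z,\qquad Z=-\tilde G^0\tilde Y\tilde G,\qquad\|Z\|_2\le CN^{13\varepsilon}.
\tag{4.9}
$$

**Regularized levels.** As in other comparison arguments [18], we replace the levels by smooth functions of the matrix. Let $\mathcal N_\omega(u)=-\frac1\pi\operatorname{Im}\operatorname{Tr}\log(A+Y-u-\mathrm i\omega)$. Let $\chi$ be a smooth step equal to $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $i\le j\le i+J+1$ define

$$
e_j=-\ell+N\int_{-\ell/N}^{\ell/N}\chi\big(j-\mathcal N_\omega(u)\big)\,du .
$$

By (4.8), $|\mathcal E_j|<\ell/N$ for these $j$. With the sharp counting function in place of $\mathcal N_\omega$, the formula therefore returns $N\mathcal E_j$ exactly. The two counting functions differ by at most $\sum_k\min(1,\omega/|\mathcal E_k-u|)$. Also by (4.8), $|\mathcal E_k-u|\ge c|k-i|/N$ once $|k-i|\ge C\ell$. Integrating over $u$ gives

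$$
|e_j-N\mathcal E_j|\le CN\omega\,\ell\log N\le N^{-\varepsilon}.
$$

It thus suffices to compare $F=f(e_{i+1}-e_i,\dots,e_{i+J+1}-e_{i+J})$ along the two paths.

**Path (I).** Gaussian integration by parts gives $\frac d{dt}\mathbb EF=\frac12\sum_\alpha c_\alpha\mathbb E\,\partial_\alpha^2F$, where $\partial_\alpha$ differentiates along $M_\alpha$. We have

$$
\partial_\alpha\mathcal N_\omega=-\tfrac1\pi\operatorname{Im}\operatorname{Tr}GM_\alpha,\qquad\partial_\alpha^2\mathcal N_\omega=\tfrac1\pi\operatorname{Im}\operatorname{Tr}GM_\alpha GM_\alpha .
$$

An odd matrix has zero trace against every function of $A$. Hence the two sums that occur are

$$
\begin{aligned}
\sum_\alpha c_\alpha\operatorname{Tr}(G_1M_\alpha)\operatorname{Tr}(G_2M_\alpha)&=\sum_{jkpq}\tilde T_{jkpq}(Z_1)_{kj}(Z_2)_{qp},\\
\sum_\alpha c_\alpha\operatorname{Tr}(GM_\alpha GM_\alpha)&=\sum_{jkpq}\tilde T_{jkpq}\tilde G_{kp}\tilde G_{qj},
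\end{aligned}
$$

where the spectral parameters are of the form above or their conjugates. Insert (4.9) and use Cauchy–Schwarz. Terms with two, one or no factors of $Z$ are controlled by the three parts of $\mathcal T$, respectively. Both sums are therefore at most $CN^{26\varepsilon}\mathcal T$. The $u$ integrals cost at most $C\ell^2$, so

$$
\Big|\frac d{dt}\mathbb EF\Big|\le CN^{30\varepsilon-1/30}\|f\|_{C^2}=CN^{-1/300}\|f\|_{C^2}.
$$

**Path (II).** Here $\frac d{dt}\mathcal N_\omega=-\frac1\pi\operatorname{Im}\operatorname{Tr}G(A'-A)$. Its modulus is at most

$$
CN^{-1+\varepsilon}\sum_j\Big(\frac{\omega\,|\tilde G^0_{jj}|^2}{\mathsf D_j}+|Z_{jj}|\Big)\le CN^{-1/2+14\varepsilon}.
$$

Hence $|\frac d{dt}\mathbb EF|\le CN^{-1/2+16\varepsilon}\|f\|_{C^2}$. Integrating along both paths and removing the conditioning proves Theorem 3. ∎

### 4.4 The adjacent-gap crossover curve

Fix $x>0$. Near each bulk energy, the rescaled Pandey–Mehta levels converge to a point process with the semicircle density and no multiple points [6]. Apply Fatou's lemma in the energy to the density of spacings larger than $s/N$. It shows that the mean fraction of spacings below $s/N$ vanishes as $N\to\infty$ and then $s\to0$. The mean fraction above $1/(sN)$ is at most $Cs$.

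Theorem 3 transfers these bounds to $H+V$. Between the two cutoffs, $r_i$ is a uniform limit of $C^2$ functions of $(N\delta_i,N\delta_{i+1})$. Averaging (4.2) over $i$, and then letting $s$ and $\kappa$ tend to zero, gives

$$
\mathbb E_{H+V}\,\bar r-\mathbb E_{W+V'}\,\bar r\to0 .
\tag{4.10}
$$

For even $N$ this proves the agreement of crossover curves observed in [4]. For odd $N$ it determines how the odd geometric modes lift the Kramers degeneracy.

## 5 Discussion and Outlook

At large $N$, the horizon spectrum differs from a Dyson spectrum only by a small, smooth and random distortion of the energy axis. The distortion is detectable. The variance of $\operatorname{Tr}H^2$ grows as $\log N$, whereas it stays bounded in the invariant ensembles. By (2.3), each octave of ranks between $\sqrt N$ and $N$ contributes comparably to this growth. Its effect on every individual spacing nevertheless vanishes.

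The proofs also identify which features of the geometry matter. The stiffest modes have curvature only of order $N^2$, which supplies the invariant component in (2.7). The soft modes add only a logarithm to $\mathcal Q$. Rotational invariance makes the averaged resolvent a scalar, and makes the mean square of the odd perturbation equal to that of the Pandey–Mehta perturbation.

Several limits should be kept in mind. We have taken the Gaussian one-parton ensemble from [4], and the curvature bounds (2.2) from [5], where they rest partly on numerically supported assumptions. The estimates are asymptotic and give no useful error bars at the sizes simulated in [4]. We have not determined the exact power of $\log N$ in Theorem 1. Nor have we derived the Thouless time, the spectral form factor at a fixed time, or the crossover at the spectral edge, which is treated for independent entries in [12].

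Finally, all our statements concern one parton in a fixed geometry. Many-parton level statistics and scrambling require the interactions mediated by the geometric modes, and remain open.

## Appendix A. Resolvent estimates

We prove Lemma 1 by integration by parts and the Gaussian Poincaré inequality, in the manner of [19].

**The self-energy.** The map $\Sigma[Y]=\sum_\alpha w_\alpha^2M_\alpha YM_\alpha$ is self-adjoint and commutes with rotations. By Schur's lemma, $\Sigma[M_\gamma]=s_\gamma M_\gamma$ with $s_\gamma$ real and $s_0=1$. Here $\gamma$ runs over all ranks, even and odd. As a matrix, $\Sigma$ is $\sum_\alpha w_\alpha^2M_\alpha\otimes M_\alpha^T$. Computing its Hilbert–Schmidt norm in both forms gives

$$
\sum_\gamma s_\gamma^2=\sum_\alpha w_\alpha^4=\mathcal Q\le C\log N .
\tag{A.1}
$$

Let $Y(H)$ be a matrix function whose differential, extended complex-linearly, satisfies $\|dY(B)\|_2\le L\|B\|_2$. The Poincaré inequality gives

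$$
\operatorname{Var}\operatorname{Tr}M_\gamma Y\le\sum_\alpha P_{\gamma\alpha}w_\alpha^2,\qquad P_{\gamma\alpha}=\mathbb E|\operatorname{Tr}M_\gamma\,dY(M_\alpha)|^2 .
$$

All row and column sums of $P$ are at most $L^2$, so $\|P\|\le L^2$. For $u_\gamma=|s_\gamma|$ or $u_\gamma=w_\gamma^2$, (A.1) then yields

$$
\sum_\gamma u_\gamma\operatorname{Var}\operatorname{Tr}M_\gamma Y\le L^2\mathcal Q .
\tag{A.2}
$$

**Part (a).** Let $G=(H-z)^{-1}$ with $0<\omega=\operatorname{Im}z\le1$. By Schur's lemma $\mathbb EG=g(z)\mathbf 1$. Put $\mathring G=G-\mathbb EG$. Integration by parts gives $\mathbb E\,HG=-\mathbb E\,\Sigma[G]G$. Taking the trace,

$$
1+zg+g^2=-\frac1d\sum_\gamma s_\gamma\,\mathbb E(\operatorname{Tr}M_\gamma\mathring G)^2 .
$$

By (A.2), the right side has modulus at most $\mathcal Q/(d\omega^4)$. The left side equals $(g-g_0)(g+g_0+z)$, where $g_0$ is the Stieltjes transform of $\varrho$. The second factor has imaginary part at least $\omega$. Hence

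$$
|g-g_0|\le\frac{\mathcal Q}{d\,\omega^5}.
\tag{A.3}
$$

Next, $\operatorname{Var}\operatorname{Tr}G\le\sum_\alpha w_\alpha^2\,\mathbb E|\operatorname{Tr}M_\alpha G^2|^2$. The $K=0$ term is at most $C\omega^{-4}$. The other traces have mean zero, so (A.2) bounds their contribution by $4\mathcal Q\omega^{-6}$. Thus $\|\operatorname{Tr}G-d\,g_0\|_{L^2}\le C\omega^{-5}\log N$. The Helffer–Sjöstrand formula, with an extension satisfying $|\bar\partial\tilde f|\le C|\omega|^5\|f\|_{C^6}$, gives (a).

**Part (b).** Let $Y$ be a centred Hermitian Gaussian matrix. Put $\sigma^2=\|\mathbb EY^2\|$, and let $v^2$ be the norm of the covariance matrix of its entries. Corollary 2.2 and Lemma 2.5 of [20] give

$$
\mathbb P\Big(\|Y\|>2\sigma+C\sqrt{v\sigma}\,(\log d)^{3/4}+C\min(v,\sigma)\,t\Big)\le e^{-t^2}.
$$

The ranks $K\le\sqrt N$ have $\sigma\le CN^{-1/4}$ and $v\le C$. The remaining ranks have $\sigma\le1$ and $v\le CN^{-1/4}$. Applying the inequality to both parts with $t=N^{1/10}$ proves the norm bound.

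Now apply (a) to step functions smoothed on the scale $N^{-1/8}$, placed on a grid of that spacing. The mean of $\operatorname{Tr}f(H)$ is within $CN^{3/4}\log N$ of its semicircle value, and its Lipschitz constant in $\xi$ is at most $CN^{5/8}$. By Gaussian concentration, the counting function is uniformly within $CN^{7/8}$ of its semicircle value with probability at least $1-e^{-N^c}$. The quantile function of $\varrho$ is Hölder continuous with exponent $2/3$. Together with the norm bound, this proves (b). ∎

## Appendix B. The unfolding flow

Exponents $C$ in this appendix do not depend on $a$, and $a$ is chosen small at the end.

**Collective coordinates.** Define the Chebyshev polynomials by $t_k(2\cos\varphi)=2\cos k\varphi$. Put $[f]=\sum_if(\lambda_i)-n\int f\,d\varrho$ and $I_r=[-2-rm^{-2},\,2+rm^{-2}]$. For $k\le2m$, the polynomial $t_k$ and its first six derivatives are $O(m^C)$ on $I_2$.

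Apply Lemma 1 to $t_k$, cut off between $I_1$ and $I_2$. For a suitable constant $B$, the set

$$
\mathcal G=\{\text{all }\lambda_i\in I_1,\ \ |[t_k]|\le m^B\text{ for }k\le2m\}
$$

has probability at least $1-1/m$ under both $\mu$ and $\nu$.

Let $\mathcal L=\nabla^2-\nabla\Phi\cdot\nabla$ and $F_k(u,u')=(t_k'(u)-t_k'(u'))/(u-u')$. From (2.5),

$$
\mathcal L[t_k]=\Big(1-\frac\beta2\Big)\sum_i\big(t_k''(\lambda_i)-\lambda_it_k'(\lambda_i)\big)-\frac{\beta n}2\sum_i\lambda_it_k'(\lambda_i)+\frac\beta2\sum_{i,j}F_k(\lambda_i,\lambda_j).
$$

Expand the empirical measure around $n\varrho$. The terms of order $n^2$ cancel. The linear terms are evaluated by the classical identity

$$
\int F_k(u,u')\,d\varrho(u')-\tfrac u2\,t_k'(u)=-\tfrac k2\,t_k(u).
$$

Accordingly we define, for $1\le k\le m$,

$$
\zeta_k=\sqrt{\frac\beta{2k}}\Big([t_k]-\frac{2-\beta}{\beta k}\int(t_k''-ut_k')\,d\varrho\Big),\qquad\Gamma_{kl}=\nabla\zeta_k\cdot\nabla\zeta_l .
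$$

The polynomials $F_k$, $t_k''-ut_k'$ and $t_k't_l'$ have degree at most $2m$ and Chebyshev coefficients $O(m^C)$. Also $\int t_k't_l'\,d\varrho=k^2\delta_{kl}$. So, whenever $[t_k]=O(m^C)$ for all $k\le2m$,

$$
\mathcal L\zeta_k=-\frac{\beta nk}2\zeta_k+O(m^C),\qquad\Gamma_{kl}=\frac{\beta nk}2\delta_{kl}+O(m^C).
\tag{B.1}
$$

The vector fields $\mathsf Z_k=\sum_l(\Gamma^{-1})_{kl}\nabla\zeta_l$ satisfy $\mathsf Z_k\cdot\nabla\zeta_l=\delta_{kl}$ exactly. If in addition all levels lie in $I_2$, their divergence with respect to $\mu$ is

$$
\operatorname{div}_\mu\mathsf Z_k=\sum_l(\Gamma^{-1})_{kl}\mathcal L\zeta_l+\sum_l\nabla\zeta_l\cdot\nabla(\Gamma^{-1})_{kl}=-\zeta_k+O(m^C/N).
\tag{B.2}
$$

For the second sum we used $\nabla\zeta_l\cdot\nabla\Gamma=O(Nm^C)$ and $\|\Gamma^{-1}\|=O(1/N)$.

**The flow.** Introduce an auxiliary vector $y\in\mathbb R^m$ with standard Gaussian law $\phi$, and solve

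$$
\dot\lambda=\sum_ky_k\mathsf Z_k(\lambda),\qquad\dot y=-\zeta(\lambda),\qquad0\le t\le\pi/2 .
\tag{B.3}
$$

Then $\dot\zeta=y$, so the pair $(\zeta,y)$ rotates rigidly. The final point $(\lambda',y')=\Xi(\lambda,y)$ satisfies

$$
\zeta(\lambda')=y,\qquad y'=-\zeta(\lambda).
\tag{B.4}
$$

Choose $R=m^C\ge m$ such that $|\zeta|\le R$ on $\mathcal G$. We start the flow in $\mathcal G_R=\mathcal G\times\{|y|\le R\}$ and check that it exists up to time $\pi/2$.

Suppose that up to some time the levels stay in $I_2$ and $\Gamma\ge n/4$. Then $|y|\le2R$, and every level moves with the same polynomial velocity field,

$$
\dot\lambda_i=U_t(\lambda_i),\qquad U_t=\sum_{k,l}y_k(\Gamma^{-1})_{kl}\sqrt{\frac\beta{2l}}\;t_l',\qquad\|U_t\|_{C^1(I_2)}\le m^C/N .
$$

The levels keep their order and move by $O(m^C/N)$. Each $[t_k]$ with $k\le2m$ changes by $O(m^C)$. For small $a$, the levels therefore stay in $I_{3/2}$, and (B.1) gives $\Gamma\ge n/3$. By continuity the two conditions hold up to time $\pi/2$.

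Let $\Psi$ be the flow map of $U_t$ on $I_1$. Then $\lambda_i'=\Psi(\lambda_i)$ and $\|\Psi-\mathrm{id}\|_{C^1(I_1)}\le m^C/N$.

**The law of the output.** The divergence of (B.3) with respect to $\mu\otimes\phi$ is $\sum_ky_k(\operatorname{div}_\mu\mathsf Z_k+\zeta_k)$, which is $O(m^C/N)$ by (B.2). Since $\Xi$ is injective, Liouville's formula gives, for every $F\ge0$ and small $a$,

$$
\int_{\mathcal G_R}F\circ\Xi\;d\mu\,d\phi\le\Big(1+\frac1m\Big)\int F\,d\mu\,d\phi .
\tag{B.5}
$$

The vector $\zeta$ is an invertible affine function of the first $m$ power sums. So the law in (3.9) is $d\tilde\nu=p(\zeta)\,d\mu$ for some $p\ge0$ on $\mathbb R^m$.

First take $F=p(\zeta(\lambda))$ in (B.5). By (B.4),

$$
\mu(\mathcal G)\int_{|y|\le R}p(y)\,d\phi\le1+1/m .
$$

Next take $F=\mathbf 1_{\mathcal A}(\lambda)\,p(-y)\,\mathbf 1\{|y|\le R\}$ for any measurable set $\mathcal A$. By (B.4) and the previous bound,

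$$
(\tilde\nu\otimes\phi)\big(\mathcal G_R\cap\{\lambda'\in\mathcal A\}\big)\le(1+C/m)\,\mu(\mathcal A).
$$

Finally, $(\nu\otimes\phi)(\mathcal G_R)\ge1-2/m$ and $d_{\rm TV}(\nu,\tilde\nu)\le C\log^2N/m$. Start the flow from $(E,y)\sim\nu\otimes\phi$, and set $\Psi=\mathrm{id}$ outside $\mathcal G_R$. The law of $(\Psi(E_i))_i$ is then within $C\log^2N/m$ of $\mu$ in total variation, as required in Section 3.2. ∎

## Appendix C. Eigenvector estimates

We prove Lemma 2. Use the decomposition (2.7) with $\beta=1$ or $4$. Let $\Pi_a$, $a=1,\dots,n$, be the spectral projectors of $X$.

### C.1 Decay of multipole moments

We claim that, for every basis element of rank $K\ge1$,

$$
\mathbb E\sum_a(\operatorname{Tr}\Pi_aM_\gamma)^2\le CN^{-1/10}.
\tag{C.1}
$$

The left side is a rotation-invariant quadratic form on an irreducible multiplet. We may therefore replace $M_\gamma$ by any Hermitian $M$ of the same rank with $\|M\|_2=1$. Since $\sum_AM_{KA}^2=(2K+1)/d$, applying (4.6) to a Gaussian element of the multiplet shows that some such $M$ has $\|M\|^2\le C\log N/N$.

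Use the notation of Appendix A for the ensemble $X$. Its self-energy is $\theta\Sigma_W+(1-\theta)\Sigma'$, where $\Sigma'$ is positive and unital. On traceless matrices $\Sigma_W$ has eigenvalues $\pm\bar w^2/2$. Hence

$$
|s_\gamma|\le1-\theta/2\qquad(K\ge1).
\tag{C.2}
$$

Let $z=u+\mathrm i\omega$ with $\omega=N^{-1/10}$. Take $z_1,z_2\in\{z,\bar z\}$ and $Y=G_1MG_2$. Schur's lemma gives $\mathbb EY=qM$ for a number $q$. Integration by parts gives

$$
z_1\mathbb EY+g(z_2)M=\mathbb E\,XY=-\mathbb E\big(\Sigma[G_1]Y+\Sigma[Y]G_2\big).
$$

Taking the trace against $M$,

$$
\big(z_1+g(z_1)+s_\gamma g(z_2)\big)q=-g(z_2)-\mathbb E\operatorname{Tr}M\Sigma[\mathring G_1]Y-\mathbb E\operatorname{Tr}M\Sigma[\mathring Y]G_2 .
$$

By (A.2) and $|s_\gamma|\le1$, we have $\mathbb E\|\Sigma[\mathring G_1]\|_2^2\le\mathcal Q\omega^{-4}$ and $\mathbb E\|\Sigma[\mathring Y]\|_2^2\le4\mathcal Q\|M\|^2\omega^{-6}$. The last two terms are thus at most $3\sqrt{\mathcal Q}\,\|M\|\omega^{-4}=o(1)$.

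By (A.3), $g=g_0+o(1)$. Moreover $|z+g_0|=1/|g_0|\ge1$. So (C.2) bounds the modulus of the coefficient of $q$ below by $\theta/3$, and $|q|\le C$.

It follows that $\mathbb E\operatorname{Tr}(M\operatorname{Im}G\,M\operatorname{Im}G)\le C$. In the eigenbasis of $X$ this trace is a sum of nonnegative terms. Keep the diagonal blocks and integrate over $|u|\le4$. When $\|X\|\le3$, the result is at least $c\omega^{-1}\sum_a(\operatorname{Tr}\Pi_aM)^2$. With Lemma 1(b), this proves (C.1).

Now consider the real symmetric matrix

$$
B_{ab}=\sum_{\alpha\ \rm odd}c_\alpha\operatorname{Tr}\Pi_aM_\alpha\Pi_bM_\alpha .
$$

As in (A.1), the map $Y\mapsto\sum_\alpha c_\alpha M_\alpha YM_\alpha$ has eigenvectors $M_\gamma$, with eigenvalues $\hat c_\gamma$ obeying $\sum\hat c_\gamma^2=\sum c_\alpha^2$. By (4.3), $\hat c_0=0$. This is where the equality of the total variances of $V$ and $V'$ enters.

Put $(u_\gamma)_a=\operatorname{Tr}\Pi_aM_\gamma$. Then $B=\sum_\gamma\hat c_\gamma u_\gamma u_\gamma^T$ and $\sum_\gamma u_\gamma u_\gamma^T\le2$. Cauchy–Schwarz gives $\|B\|^2\le2\sum_\gamma\hat c_\gamma^2|u_\gamma|^2$. By (C.1) and (4.3),

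$$
\mathbb E\|B\|^2\le CN^{-2-1/10}\log N .
\tag{C.3}
$$

### C.2 Delocalization in the eigenbasis of $X$

Let $\Omega$ be the event that, for all $j$ and $a$,

$$
|E_j-\bar E_j|\le N^{-1+\varepsilon}\Delta_j,\qquad|\Pi_a\psi_j|\le N^{-1/2+\varepsilon}\Delta_j .
\tag{C.4}
$$

For the Gaussian ensembles, the first bound holds for every fixed $\varepsilon>0$ with probability at least $1-e^{-N^c}$ [21, Theorem 2.4]. Theorem 2, with $m$ a small power of $N$, transfers it to $H$ with probability at least $1-N^{-c}$.

The second bound follows by the minor argument of [22]. In the eigenbasis of $X$, view $H$ as an $n\times n$ real or quaternionic matrix, and delete row and column $a$. Let $E_l^{(a)}$ be the levels of the minor, and $h_l$ the components of the deleted column in its eigenbasis. Then

$$
|\Pi_a\psi_j|^{-2}=1+\sum_l\frac{|h_l|^2}{(E_j-E_l^{(a)})^2}.
$$

The column comes entirely from $\sqrt\theta\,W$. Given the minor, the $h_l$ are independent Gaussians with variance at least $c/N$. With probability at least $1-e^{-c\log^2N}$, every run of $\lceil\log^2N\rceil$ consecutive $|h_l|^2$, for every $a$, sums to at least $c\log^2N/N$.

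By interlacing and the first bound in (C.4), one such run has all its levels within $CN^{-1+\varepsilon}\Delta_j$ of $E_j$. This gives the second bound. Thus $\mathbb P(\Omega)\ge1-N^{-c}$.

### C.3 Averaging over the symmetries of $X$

Condition on $X$. Let $U=\bigoplus_aU_a$ act on its eigenspaces, with the $U_a$ independent and uniform in $\{\pm1\}$ for $\beta=1$, or in $SU(2)$ for $\beta=4$. This unitary commutes with $X$ and $\Theta$. Replacing every $\psi_j$ by $U\psi_j$ therefore preserves their conditional law and the event $\Omega$. We may thus average $|T_{jkpq}|^2$ over $U$ first.

Insert $\sum_a\Pi_a$ next to each of the four vectors in (4.4). This writes $T_{jkpq}$ as a sum over four labels $(a,b,e,f)$. On $\Omega$, each term has modulus at most $\varpi\,\tau_{abef}$. Here

$$
\varpi=N^{-2+4\varepsilon}\Delta_j\Delta_k\Delta_p\Delta_q ,
$$

and $\tau_{abef}$ is the Hilbert–Schmidt norm of the corresponding block of $\sum_\alpha c_\alpha M_\alpha\otimes M_\alpha$. Note that $\sum\tau_{abef}^2=\sum c_\alpha^2$.

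**The variance.** Use the orthogonal (Hoeffding) decomposition of a function of the independent $U_a$ into components indexed by sets $\mathcal I$ of labels. A term contributes to $\mathcal I$ only if $\mathcal I$ is contained in its labels. By the symmetry $U_a\to-U_a$, the set $\mathcal I$ must also contain every label that occurs an odd number of times.

A nonempty $\mathcal I$ therefore leaves at most one label free, and receives $O(N)$ terms. Each term contributes to at most 16 sets. Cauchy–Schwarz and (4.3) give

$$
\operatorname{Var}_UT_{jkpq}\le CN\varpi^2\sum_\alpha c_\alpha^2\le C\varpi^2N^{-1}\log N .
\tag{C.5}
$$

**The mean.** Only terms with paired labels survive. There are three cases.

- If all four labels coincide, Cauchy–Schwarz bounds the total by $C\varpi\sqrt{\log N/N}$.
- If $a=b\ne e=f$, the average is proportional to $\operatorname{Tr}\Pi_aM_\alpha$. This vanishes because $M_\alpha$ is odd.
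- If $\{a,b\}=\{e,f\}$ with $a\ne b$, the block $\Pi_aM_\alpha\Pi_b$ is $\mathrm i$ times a real number or a real quaternion. After multiplication by $U_a^\dagger$ and $U_b$ it is uniform on a sphere, so its second moments depend only on its norm.

In the last case the average is $B_{ab}$ times a fixed multilinear form in the components of the four vectors, two in block $a$ and two in block $b$. The total is a bounded number of sums $\sum_{a\ne b}B_{ab}\,y_ay_b'$ with $|y|\,|y'|\le CN\varpi$. Deleting the diagonal of $B$ at most doubles its norm, so these contribute at most $CN\varpi\|B\|$.

Combining the three cases with (C.3) and (C.5),

$$
\|T_{jkpq}\mathbf 1_\Omega\|_{L^2}\le C\varpi\,N^{-1/20}\sqrt{\log N}.
$$

Since $4\varepsilon<\frac1{20}-\frac1{22}$, this proves (4.5). ∎

## References

[1] Y. Sekino and L. Susskind, *Fast scramblers*, JHEP 10 (2008) 065.

[2] J. S. Cotler et al., *Black holes and random matrices*, JHEP 05 (2017) 118.

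[3] C.-S. Chu, *A matrix model proposal for quantum gravity and the quantum mechanics of black holes*, arXiv:2406.01466.

[4] C.-S. Chu, *Spectral chaos from a fluctuating quantum horizon*, arXiv:2609.15286.

[5] C.-S. Chu, *Quantum stability of the fuzzy sphere black hole horizon*, arXiv:2608.16374.

[6] A. Pandey and M. L. Mehta, Commun. Math. Phys. 87 (1983) 449; M. L. Mehta and A. Pandey, J. Phys. A 16 (1983) 2655; S. Kumar and A. Pandey, arXiv:1105.5390.

[7] H. Steinacker, JHEP 03 (2005) 075; V. P. Nair, A. P. Polychronakos and J. Tekel, *Fuzzy spaces and new random matrix ensembles*, arXiv:1109.3349.

[8] L. Erdős, T. Krüger and D. Schröder, *Random matrices with slow correlation decay*, Forum Math. Sigma 7 (2019) e8.

[9] K. Johansson, Commun. Math. Phys. 215 (2001) 683; L. Erdős, B. Schlein and H.-T. Yau, Invent. Math. 185 (2011) 75; B. Landon, P. Sosoe and H.-T. Yau, Adv. Math. 346 (2019) 1137.

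[10] P. Bourgade, *Extreme gaps between eigenvalues of Wigner matrices*, J. Eur. Math. Soc. 24 (2022) 2823.

[11] X. Chen and S. Li, *Low-degree hardness rules out eigenvalue tests but not eigenvector tests*, arXiv:2611.34728.

[12] B. Eisley and A. Zhang, *Universality of the Mehta–Pandey ensembles*, arXiv:2612.06497.

[13] J. Boursier, D. Chafaï and C. Labbé, *Universal cutoff for Dyson Ornstein Uhlenbeck process*, Probab. Theory Relat. Fields 185 (2023) 449.

[14] S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. 10 (2000) 1028; for the form used here see D. Cordero-Erausquin, arXiv:1504.06147, Proposition 1.

[15] M. Shcherbina, J. Math. Phys. 55 (2014) 043504; F. Bekerman, A. Figalli and A. Guionnet, arXiv:1311.2315; A. Figalli and A. Guionnet, arXiv:1407.2759.

[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22 (1976) 366.

[17] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012) 389.

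[18] B. Landon, P. Lopatto and J. Marcinek, *Comparison theorem for some extremal eigenvalue statistics*, Ann. Probab. 48 (2020) 2894.

[19] U. Haagerup and S. Thorbjørnsen, Ann. of Math. 162 (2005) 711.

[20] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, *Matrix concentration inequalities and free probability*, arXiv:2108.06312.

[21] P. Bourgade, L. Erdős and H.-T. Yau, *Edge universality of beta ensembles*, Commun. Math. Phys. 332 (2014) 261.

[22] L. Erdős, B. Schlein and H.-T. Yau, *Local semicircle law and complete delocalization for Wigner random matrices*, Commun. Math. Phys. 287 (2009) 641.
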